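\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[A short proof of large fluctuations]{A short proof of the large
fluctuation theorems for sums of a random multiplicative function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shala proved that, for a Rademacher or Steinhaus random multiplicative
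function $f$, the largest fluctuations of $\sum_{n\le N}f(P(n))$ almost surely
have order $\sqrt{N\log\log N}$, and those of $\sum_{N-H<n\le N}f(n)$ have
order at least $\sqrt{H\log(N/H)}$. We give a short proof of both theorems,
the second under weaker hypotheses on $H$. All three bounds follow from one
estimate for a characteristic function. The fourth moment counts that it needs
are also proved in full. Beyond textbook facts, we quote only Shiu's inequality
and the Nagell--Ore bound for polynomial congruences.
\end{abstract}

\maketitle

\section{Introduction}

Random multiplicative functions go back to Wintner \cite{Wi}, who proposed them
as a model for the M\"obius function.

\begin{definition}
Attach independent random variables $f(p)$ to the primes. In the
\emph{Steinhaus} model they are uniform on the unit circle, and $f$ is extended
completely multiplicatively. In the \emph{Rademacher} model they are uniform on
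$\{\pm1\}$, and $f(n)=\mu^2(n)\prod_{p\mid n}f(p)$.
\end{definition}

Throughout, $f$ follows one of these two models. The largest fluctuations of
the complete sum $\sum_{n\le N}f(n)$ have size $\sqrt N(\log\log N)^{1/4+o(1)}$.
Here the lower bound is due to Harper \cite{Ha23}, and the upper bound to Durkan
and Pearce-Crump \cite{DPC} and Verreault \cite{Ve}. Sums over sets with few
multiplicative relations behave more like sums of independent variables. In
particular, central limit theorems are known for
\begin{itemize}
\item[(i)] values of polynomials (Klurman, Shkredov and Xu \cite{KSX}, Chinis
and Shala \cite{ChSh}, de la Bret\`eche, Wang and Xu \cite{BWX}, Pylaiev
\cite{Py});
\item[(ii)] short intervals (Chatterjee and Soundararajan \cite{ChSo},
Soundararajan and Xu \cite{SX}, Harper, Soundararajan and Xu \cite{HSX}).
\end{itemize}
Shala \cite{Sh} proved almost sure results in both settings. Our purpose is to
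give a simpler proof of his two main theorems.

\subsection{Polynomial images}
For polynomials that do not split over $\mathbb Q$, cases of the lower bound
below were obtained earlier in \cite{KSX,ChSh}.

\begin{theoremL}\label{thm:A}
Let $P\in\mathbb Z[x]$ be positive on $\mathbb N$ and have at least two distinct
complex roots. If $f$ is Rademacher, suppose also that the $n$ for which $P(n)$
is square-free have positive lower density. Then almost surely
\[
0<\limsup_{N\to\infty}
\frac{\bigl|\sum_{n\le N}f(P(n))\bigr|}{\sqrt{N\log\log N}}<\infty .
\]
\end{theoremL}

\begin{remark}
The condition on the roots excludes exactly the polynomials $w(x+c)^d$. In the
Rademacher case it amounts to $\deg P\ge2$. This is assumed tacitly in
\cite{Sh}, and it cannot be dropped, since by \cite{DPC,Ve} the lower bound
fails for $P(x)=x$.
\end{remark}

\subsection{Integers in a short interval}
In \cite{Sh} the next theorem is proved for $\alpha=\frac{11}{15}$, and with $H$
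also required to be smooth and concave.

\begin{theoremL}\label{thm:B}
Fix $\frac23<\alpha<1$ and $c>2\log2-1$. Let $H$ be a non-decreasing function
with $N^\alpha\le H(N)\le N/(\log N)^c$ for all large $N$. Then almost surely
\[
\limsup_{N\to\infty}
\frac{\bigl|\sum_{N-H(N)<n\le N}f(n)\bigr|}{\sqrt{H(N)\log(N/H(N))}}>0 .
\]
\end{theoremL}

\section{Overview of the proofs}

\subsection{Martingale structure}
Following Harper \cite{Ha13}, we group the terms of a sum by their largest prime
factor to obtain a martingale. Like Soundararajan and Xu \cite{SX}, we then
estimate its characteristic function. Our estimate
(Proposition~\ref{prop:char}) has two features that we rely on. Its error grows
only polynomially with the frequency, so it can be integrated against the
Fourier transform of a bump function. It also allows an arbitrary bounded weight
depending on the small primes. This one estimate takes the place of the
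martingale Berry--Esseen theorem \cite{HH}, the quantitative Cram\'er--Wold
theorem \cite{BG}, and the separate conditional theory in \cite{Sh}.

\subsection{Almost sure upper bound}
The estimate gives Gaussian tails at a sparse set of test points. We fill the
gaps by the usual dyadic decomposition, used for $f$ in \cite{LTW}. The fourth
moment count for the whole range already controls all the dyadic pieces. So we
do not need hypercontractivity or the Nair--Tenenbaum theorem.

\subsection{Almost sure lower bound}
To show that one of $k$ sums exceeds its standard deviation by a factor
$\gg\sqrt{\log k}$, we apply the second moment method to a smoothed count of
large values. This device is taken from \cite{Sh}. For short intervals we make
two changes.

First, our lower bound survives when each sum is shifted by any function of the
small primes. Hence the sum over smooth numbers is never estimated, and no
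conditional covariances appear.

Second, we use $k$ \emph{adjacent} intervals, whereas \cite{Sh} uses intervals
at prime multiples of a common scale. Adjacent intervals lie in a single short
interval, so a count at one scale suffices.

\subsection{Arithmetic input}
For polynomials, \cite{Sh} quotes the fourth moment count from
\cite{KSX,ChSh,BWX,Py}, where it rests on the Bombieri--Pila theorem. We prove
it for both models at once. We follow the Steinhaus argument of Wang and Xu
\cite{WX}, which factors the largest of the four values, but we replace
Bombieri--Pila by Jarn\'{\i}k's elementary convexity argument \cite{Ja}.

For short intervals the count is a quantitative form of that in
\cite[Section 4]{SX}, with the parametrization used in \cite{Sh}. We let the
cutoff on the number of prime factors depend on the length of the interval. One
computation then covers both models and all $H$. Finally, arguments of Rankin's
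and Chebyshev's type replace the theorems of Hmyrova and Pandey quoted in
\cite{Sh}.

\section{Auxiliary results}

We write $P^+(n)$ for the largest prime factor of $n$, and call $n$
\emph{$y$-smooth} if $P^+(n)\le y$. As usual, $v_p(n)$ is the exponent of $p$ in
$n$, and $\omega(n)$ is the number of distinct prime factors of $n$.

\subsection{Number theory results}
These are the two results that we quote.

\begin{lemma}[Nagell, Ore; see \cite{Na,St}]\label{lem:nagell}
Let $Q\in\mathbb Z[x]$ be non-constant with no repeated complex root, and let
$\rho(q)$ be its number of roots modulo $q$. Then the multiplicative function
$\rho$ is bounded on prime powers. In particular
$\rho(q)\ll_{Q,\varepsilon}q^\varepsilon$.
\end{lemma}

\begin{lemma}[Shiu \cite{Shiu}]\label{lem:shiu}
Let $F\ge0$ be multiplicative and bounded on prime powers, with $F(p)=z$ for
every prime $p$. For $\kappa>0$, $x\ge2$ and $x^\kappa\le h\le x$, we have
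\[
\sum_{x<n\le x+h}F(n)\ll_{F,\kappa}h(\log x)^{z-1}.
\]
\end{lemma}

\subsection{Probability results}
The next lemma makes explicit the classical stopping argument behind the
martingale central limit theorem; compare \cite{Br} and \cite[Chapter 3]{HH}.

\begin{lemma}\label{lem:mart}
Let $X_1,\dots,X_n$ be bounded real martingale differences for a filtration
$\cF_0\subseteq\dots\subseteq\cF_n$. Put $S=\sum_jX_j$ and
$V=\sum_j\E(X_j^2\mid\cF_{j-1})$. If $\sigma\ge0$ and $Y$ is $\cF_0$-measurable
with $|Y|\le1$, then
\[
\E\bigl[Y(e^{iS}-e^{-\sigma^2/2})\bigr]\ll\E|V-\sigma^2|+\sum_j\E|X_j|^3 .
\]
\end{lemma}

\begin{proof}
Let $v_j=\E(X_j^2\mid\cF_{j-1})$, let $S_j$ and $V_j$ be the partial sums of the
$X_j$ and the $v_j$, and put $W_j=e^{iS_j+(V_j-\sigma^2)/2}$. Thus
$W_0=e^{-\sigma^2/2}$. If $\tau$ is the largest $j\in\{0,\dots,n\}$ with
$V_j\le\sigma^2+1$, then
\[
W_\tau-W_0=\sum_{j=1}^n
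\Bigl(1_{V_j\le\sigma^2+1}\,e^{iS_{j-1}+(V_j-\sigma^2)/2}\Bigr)
\bigl(e^{iX_j}-e^{-v_j/2}\bigr).
\]
The first factor is $\cF_{j-1}$-measurable and has modulus at most $e^{1/2}$. We
have $e^{ix}=1+ix-x^2/2+O(|x|^3)$ for real $x$, and
$e^{-v/2}=1-v/2+O(v^{3/2})$ for $v\ge0$. By Jensen's inequality
$v_j^{3/2}\le\E(|X_j|^3\mid\cF_{j-1})$, so the second factor has conditional
mean $O(\E(|X_j|^3\mid\cF_{j-1}))$. Hence
$\E[Y(W_\tau-W_0)]\ll\sum_j\E|X_j|^3$.

It remains to see that $W_\tau-e^{iS}\ll|V-\sigma^2|$. If $V\le\sigma^2+1$, this
holds because $\tau=n$. Otherwise the left side is bounded and the right side
exceeds $1$.
\end{proof}

We also use the following consequence of Fatou's lemma for events $G_r$:
\begin{equation}\label{eq:fatou}
\text{if $\PP(G_r)\to1$, then almost surely infinitely many $G_r$ occur.}
\end{equation}

\section{General framework}

Call an integer $n\ge2$ \emph{admissible} if $f(n)\ne0$. This means square-free
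in the Rademacher case, and is no restriction in the Steinhaus case. Put
$\xi=f$ in the Rademacher case. In the Steinhaus case let $\xi$ be either
$\sqrt2\,\Re f$ or $\sqrt2\,\Im f$. The variables $\xi(n)$ with $n$ admissible
are real and orthonormal. From now on $\cF_y$ is the $\sigma$-algebra generated
by the $f(p)$ with $p\le y$.

For admissible $n_i$, the mean of $f(n_1)\overline{f(n_2)f(n_3)}f(n_4)$ is $1$
if
\begin{equation}\label{eq:four}
n_1n_2n_3n_4=\square\quad\text{(Rademacher)},\qquad
n_1n_4=n_2n_3\quad\text{(Steinhaus)},
\end{equation}
and is $0$ otherwise. A solution is \emph{trivial} if its entries are equal in
pairs. For a finite set $\cA$ of admissible integers, let $\cE(\cA)$ be the
number of non-trivial solutions in $\cA^4$, and put
\[
\Delta(\cA)=\cE(\cA)+\#\{(m,n)\in\cA^2:P^+(m)=P^+(n)\}.
\]
Implied constants in this section are absolute.

\subsection{Approximate Gaussianity}

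\begin{prop}\label{prop:char}
Let $y\ge1$, and let $\cA$ be a finite set of admissible integers, none of them
$y$-smooth. Let $a_n\in[-a,a]$ for $n\in\cA$, and put
$S=\sum_{n\in\cA}a_n\xi(n)$ and $\sigma^2=\sum_{n\in\cA}a_n^2$. If $Y$ is
$\cF_y$-measurable and $|Y|\le1$, then
\[
\E\bigl[Y(e^{iS}-e^{-\sigma^2/2})\bigr]\ll(1+\sigma)\,a^2\sqrt{\Delta(\cA)} .
\]
\end{prop}

\begin{proof}
For primes $p>y$, let $X_p$ and $M_p$ be the sums of $a_n\xi(n)$ and of
$a_nf(n)$ over the $n\in\cA$ with $P^+(n)=p$. The $X_p$ are martingale
differences starting from $\cF_y$, so it suffices to bound the two terms in
Lemma~\ref{lem:mart}.

We have $\E(X_p^2\mid\cF_{p-1})=\E(|M_p|^2\mid\cF_{p-1})$. Indeed, in the
Steinhaus case $X_p^2=|M_p|^2\pm\Re M_p^2$, and $M_p^2$ has conditional mean
zero. If $P^+(m)=P^+(n)=p$, then averaging over $f(p)$ leaves
$f(m)\overline{f(n)}$ unchanged when $v_p(m)=v_p(n)$, and gives zero otherwise.
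Therefore $V-\sigma^2$ is the sum of $a_ma_nf(m)\overline{f(n)}$ over a fixed
set of pairs with $m\ne n$ and $P^+(m)=P^+(n)$.

Now expand $\E|V-\sigma^2|^2$ and $\sum_p\E|M_p|^4$ as sums over solutions of
\eqref{eq:four}. In both sums, every trivial solution that occurs is an
arrangement of $m,m,n,n$ with $P^+(m)=P^+(n)$. Hence
\[
\E|V-\sigma^2|^2+\sum_p\E X_p^4\ll a^4\Delta(\cA).
\]
Since $\sum_p\E|X_p|^3\le\sigma(\sum_p\E X_p^4)^{1/2}$ by Cauchy--Schwarz, the
result follows.
\end{proof}

\subsection{Large values}

\begin{prop}\label{prop:large}
With $y$ and $\cA$ as above, let $\cA_1,\dots,\cA_k$ be disjoint subsets of
$\cA$, each of size at least $M>0$. Put
\[
S_l=\frac1{\sqrt{|\cA_l|}}\sum_{n\in\cA_l}\xi(n),\qquad
\eta=\frac{\sqrt{\Delta(\cA)}}M .
\]
\begin{itemize}
\item[(a)] For $t\ge1$ we have $\PP(|S_1|>2t)\ll e^{-t^2/2}+\eta$.
\item[(b)] For any real $\cF_y$-measurable $R_1,\dots,R_k$ we have
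\[
\PP\Bigl(\max_{l\le k}|S_l+R_l|\le\tfrac14\sqrt{\log k}\Bigr)
\ll k^{-1/2}+k^{1/2}\eta .
\]
\end{itemize}
\end{prop}

\begin{proof}
Let $t\ge1$. Dilating a fixed smooth bump function gives a function $g$ with
$1_{[-t,t]}\le g\le1_{[-2t,2t]}$ and
\[
g(x)=\int_{\mathbb R}\hat g(\theta)e^{i\theta x}\,d\theta,\qquad
\int_{\mathbb R}|\hat g(\theta)|(1+|\theta|)^3\,d\theta\ll1,
\]
uniformly in $t$. Let $Z$ be a standard Gaussian, and put $\psi(r)=\E g(Z+r)$
and $D_l(\theta)=e^{i\theta S_l}-e^{-\theta^2/2}$. Then
\[
U_l:=g(S_l+R_l)-\psi(R_l)
=\int_{\mathbb R}\hat g(\theta)e^{i\theta R_l}D_l(\theta)\,d\theta .
\]
For $l\ne m$ and $\sigma^2=\theta^2+\phi^2$ we have the identity
\[
D_l(\theta)D_m(\phi)=\bigl(e^{i(\theta S_l+\phi S_m)}-e^{-\sigma^2/2}\bigr)
-e^{-\phi^2/2}D_l(\theta)-e^{-\theta^2/2}D_m(\phi).
\]
Proposition~\ref{prop:char} applies to each of the three terms, with
$a^2=\sigma^2/M$. It shows that each has mean $O((1+\sigma)^3\eta)$ against any
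$\cF_y$-measurable weight of modulus $1$. Taking the weights $e^{i\theta R_l}$
and $e^{i(\theta R_l+\phi R_m)}$ and integrating, we obtain
\begin{equation}\label{eq:U}
\E U_l\ll\eta,\qquad \E U_lU_m\ll\eta\quad(l\ne m).
\end{equation}

For (a), take $R_1=0$. Then
$\PP(|S_1|>2t)\le1-\E g(S_1)\le\PP(|Z|>t)+O(\eta)$.

For (b), we may assume that $t=\frac14\sqrt{\log k}$ is at least $1$. For every
real $r$,
\[
1-\psi(r)\ge\PP(|Z+r|>2t)\ge\PP(Z>2t)\gg e^{-4t^2}=k^{-1/4}.
\]
On the event in (b), every $g(S_l+R_l)$ equals $1$, so $\sum_lU_l\gg k^{3/4}$.
On the other hand, $|U_l|\le1$ and \eqref{eq:U} give
$\E(\sum_lU_l)^2\ll k+k^2\eta$. Markov's inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:A}: Polynomial images}

Implied constants may now depend on $P$. Let $d=\deg P$, and let $\nu\le d-1$ be
the largest multiplicity of a root of $P$. In the Rademacher case $\nu=1$, since
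$P$ takes infinitely many square-free values.

Let $Q\in\mathbb Z[x]$ be obtained from $P$ by keeping each non-constant
irreducible factor only once. Then $Q\mid P\mid Q^\nu$ in $\mathbb Z[x]$. Let
$\rho$ count the roots of $Q$, as in Lemma~\ref{lem:nagell}. If $u\mid P(n)$,
then $Q(n)$ is divisible by $\prod_pp^{\lceil v_p(u)/\nu\rceil}$, which lies
between $u^{1/\nu}$ and $u$. So, as in \cite{WX},
\begin{equation}\label{eq:cong}
\#\{n\le x:u\mid P(n)\}\ll_\varepsilon u^\varepsilon(xu^{-1/\nu}+1).
\end{equation}

\subsection{The fourth moment count}

\begin{lemma}\label{lem:convex}
There is an integer $n_0\ge1$ such that $P\ge2$ and $P'>0$ on $[n_0,\infty)$,
and such that, uniformly for $0<\lambda<1$, the equation $P(m)=\lambda P(n)$ has
$O(N^{2/3})$ solutions in integers $m,n\in[n_0,N]$.
\end{lemma}

\begin{proof}
The rational function $G=P/P'$ vanishes at every root of $P$. It thus has at
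least two zeros, so $G'$ is not constant. Choose $n_0$ so that on $[n_0,\infty)$
we have $P\ge2$, $P'>0$, and $G'$ is strictly monotone. In $[n_0,\infty)^2$, the
equation $P(\varphi)=\lambda P(x)$ defines an increasing function
$\varphi(x)<x$ on a half-line. Logarithmic differentiation gives
\[
\varphi'=\frac{G(\varphi)}{G(x)},\qquad
\varphi''=\frac{G(\varphi)}{G(x)^2}\bigl(G'(\varphi)-G'(x)\bigr)\ne0 .
\]
So $\varphi$ is strictly convex or strictly concave. The differences of
consecutive lattice points on its graph in $[n_0,N]^2$ are therefore distinct
vectors. Their coordinates are positive integers with total sum at most $2N$. At
most $N^{2/3}$ of these vectors have both coordinates $\le N^{1/3}$, and there
are at most $2N^{2/3}$ others.
\end{proof}

\begin{prop}\label{prop:poly}
Let $\cA$ be the set of admissible values $P(n)$ with $n_0\le n\le N$. Then
$\Delta(\cA)\ll N^2\exp(-\frac13\sqrt{\log N})$.
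\end{prop}

\begin{proof}
\emph{Non-trivial solutions.} If the largest entry of a solution of
\eqref{eq:four} occurs twice, then the solution is trivial. So in a non-trivial
solution one entry $P(n)$ exceeds the other three. It divides their product, and
in the Steinhaus case it divides the product of two of them. We may therefore
write
\[
P(n)=uvw,\qquad u\ge v\ge w,
\]
where $u,v,w$ respectively divide the other entries $P(n'),P(n''),P(n''')$, and
$w=1$ in the Steinhaus case. Three entries of a solution determine the fourth,
so it suffices to count the triples $(n,n',n'')$. Put $z=N^{1/15}$.

If $v\le z$, then $P(n')/P(n)$ is a fraction in $(0,1)$ with denominator
$vw\le z^2$. There are at most $z^4$ such fractions. By Lemma~\ref{lem:convex},
this case gives $\ll z^4N^{2/3}\cdot N=N^{2-1/15}$ triples.

Now suppose that $v>z$. We have $(uv)^{1/\nu}\ge P(n)^{2/3}$ in the Rademacher
case, and $(uv)^{1/\nu}\ge P(n)^{1/(d-1)}$ in the Steinhaus case. Both bounds
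are $\gg n^{1+1/(2d)}$. Given $n$, there are $O(N^\varepsilon)$ choices for
$u,v$. By \eqref{eq:cong}, the number of choices for $n',n''<n$ is then
\[
\ll N^\varepsilon\Bigl(\frac n{u^{1/\nu}}+1\Bigr)\Bigl(\frac n{v^{1/\nu}}+1\Bigr)
\ll N^\varepsilon\Bigl(n^{1-1/(2d)}+\frac N{z^{1/d}}\Bigr).
\]
Summing over $n\le N$ and adding the two cases gives
$\cE(\cA)\ll N^{2-1/(16d)}$.

\emph{Pairs with the same largest prime factor.} Let $N$ be large and put
$y=\exp(\sqrt{\log N})$. It suffices to show that each prime $p$ equals
$P^+(P(n))$ for $O(Ny^{-1/3})$ integers $n\le N$. If $p>y$, there are at most
$\rho(p)(N/p+1)\ll N/y$ of them. If $p\le y$, then $|Q(n)|$ is $y$-smooth. With
$O(\sqrt N)$ exceptions it exceeds $\sqrt N$, and so it has a $y$-smooth divisor
$q$ with $\sqrt N<q\le y\sqrt N\le N$. By Rankin's trick with $s=1/\log y$, the
number of such $n$ is
\[
\ll N\sum_{\substack{q>\sqrt N\\P^+(q)\le y}}\frac{\rho(q)}q
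\le N^{1-s/2}\prod_{p\le y}\bigl(1+O(p^{s-1})\bigr)
\ll Ny^{-1/2}(\log y)^{O(1)},
\]
because $N^s=y$ and $p^s\le e$.
\end{proof}

List the admissible values $P(n)$ with $n\ge n_0$ as $m_1<m_2<\cdots$, and write
$S(I)=\sum_{j\in I}\xi(m_j)$. By hypothesis, the number $J$ of these values with
$n\le N$ satisfies $J\asymp N$. Moreover
$\sum_{n\le N}f(P(n))=\sum_{j\le J}f(m_j)+O(1)$. It is therefore enough to show,
for each choice of $\xi$, that almost surely
\[
0<\limsup_{J\to\infty}\frac{|S((0,J])|}{\sqrt{J\log\log J}}<\infty .
\]
For a large integer $r$, we use Proposition~\ref{prop:large} with $y=1$ and
$\cA=\{m_j:j\le2^r\}$. Proposition~\ref{prop:poly} gives
\begin{equation}\label{eq:Dr}
\Delta(\cA)\ll4^re^{-\sqrt r/4}.
\end{equation}

\subsection{Almost sure upper bound}
Choose an integer $s$ with $2^{r-s}\asymp r^6$. For each positive multiple
$J\le2^r$ of $2^s$, apply Proposition~\ref{prop:large}(a) to
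$\cA_1=\{m_j:j\le J\}$, with $M=2^s$ and $t=4\sqrt{\log r}$. By \eqref{eq:Dr},
$e^{-t^2/2}+\eta\ll r^{-8}$. So with probability $1-O(r^{-2})$, all these $J$
satisfy $|S((0,J])|\le8\sqrt{2^r\log r}$.

Next consider the dyadic intervals $I=(b2^i,(b+1)2^i]\subseteq(0,2^r]$ with
$0\le i<s$. We have $\E S(I)^4\ll|I|^2+\cE(\{m_j:j\in I\})$. The intervals of a
given length are disjoint, so
\[
\sum_I\E S(I)^4\ll\sum_{0\le i<s}\bigl(2^{r+i}+\cE(\cA)\bigr)\ll4^rr^{-6}.
\]
By Markov's inequality, with probability $1-O(r^{-2})$ all these $I$ satisfy
$|S(I)|\le2^{r/2}/r$.

For any $J\le2^r$, the interval $(0,J]$ is the disjoint union of an initial
interval of length divisible by $2^s$ and at most $r$ such intervals $I$. By the
Borel--Cantelli lemma, almost surely
$\max_{J\le2^r}|S((0,J])|\le9\sqrt{2^r\log r}$ for all large $r$. This is the
upper bound.

\subsection{Almost sure lower bound}
Let $k=\lfloor r^{1/3}\rfloor$. For $1\le l\le k$, put
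$I_l=(2^{r-l},2^{r-l+1}]$ and $\cA_l=\{m_j:j\in I_l\}$. With $M=2^{r-k}$, the
bound \eqref{eq:Dr} gives $\eta\ll2^ke^{-\sqrt r/8}\ll1/k$. Apply
Proposition~\ref{prop:large}(b) with all $R_l=0$. With probability $1-o(1)$,
some $l$ satisfies $|S(I_l)|\gg\sqrt{2^{r-l}\log r}$. One of the two endpoints
$J\ge2^{r-k}$ of this $I_l$ then has $|S((0,J])|\gg\sqrt{J\log\log J}$. By
\eqref{eq:fatou}, Theorem~\ref{thm:A} follows. \qed

\section{Proof of Theorem \ref{thm:B}: Short intervals}

Implied constants may now depend on $\alpha$ and $c$.

\subsection{The fourth moment count}

\begin{prop}\label{prop:short}
Fix $\frac23<\alpha<1$ and $\beta>2\log2-1$. There is $\gamma>0$ with the
following property. Let $X$ be large, let $(\log X)^\beta\le W\le X^{1-\alpha}$,
and put $L=X/W$. Then the admissible integers in $(X,X+L]$ can be split into two
sets $\cB$ and $\cD$ with
\[
\cE(\cB)\ll_{\alpha,\beta} L^2W^{-\gamma},\qquad
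|\cD|\ll_{\alpha,\beta} LW^{-\gamma}.
\]
\end{prop}

\begin{proof}
Put $K=\log\log X+\varepsilon\log W$. Since $\log X\le W^{1/\beta}$ and
$(\log4-1)/\beta<1$, we may fix $\varepsilon>0$ so small that
\begin{equation}\label{eq:K}
\frac{4^K}{\log X}=(\log X)^{\log4-1}W^{\varepsilon\log4}\le W^{1-\varepsilon}.
\end{equation}
Let $\omega^*(n)=\sum_p\min(v_p(n),2)$. Place $n$ in $\cB$ if
$\omega^*(n)\le K$, and in $\cD$ otherwise. For fixed $z>1$,
Lemma~\ref{lem:shiu} with $F=z^{\omega^*}$ gives
\[
|\cD|\ll z^{-K}L(\log X)^{z-1}\le LW^{(z-1-\log z)/\beta-\varepsilon\log z}.
\]
The last exponent is negative when $z$ is close enough to $1$.

Every solution of \eqref{eq:four} can be written as
\begin{equation}\label{eq:param}
n_1=auv,\qquad n_2=au'v',\qquad n_3=a'uv',\qquad n_4=a'u'v,
\end{equation}
with $a=\gcd(n_1,n_2)$ and $a'=\gcd(n_3,n_4)$. In the Steinhaus case, take
$u/u'=n_1/n_2=n_3/n_4$ in lowest terms and $v=v'=1$. In the Rademacher case,
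each remaining prime factor divides exactly one of $n_1,n_2$ and exactly one of
$n_3,n_4$, and the four possibilities define $u,u',v,v'$.

In both cases $\omega(a)+\omega(u)+\omega(v)\le\omega^*(n_1)$, and similarly for
the other $n_i$. Hence $\cE(\cB)$ is at most the number of sextuples of positive
integers such that
\begin{itemize}
\item the four products \eqref{eq:param} lie in $(X,X+L]$;
\item at most one of the equalities $a=a'$, $u=u'$, $v=v'$ holds;
\item the six values of $\omega$ have sum at most $2K$.
\end{itemize}
These conditions are symmetric in the three pairs $(a,a')$, $(u,u')$, $(v,v')$.
At the cost of a factor $3$ we may thus assume that $a\ge u,v$, so that
$a>X^{1/3}$. We drop the last condition, and in its place weight each sextuple
by $4^KF(a)F(a')F(u)F(u')F(v)F(v')$, where now $F=2^{-\omega}$.

Since $(u'/u)^2=n_2n_4/(n_1n_3)$, we have $|u'-u|\le u/W$. Likewise
$|v'-v|\le v/W$. Given $u,u',v,v'$, each of $a$ and $a'$ lies in an interval
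$(x,x+x/W]$ with $x\asymp X/(uv)\gg X^{1/3}$. Lemma~\ref{lem:shiu} applies to
these intervals because $W\le X^{1-\alpha}$ and $1-\alpha<\frac13$. It gives
$\sum F(a)F(a')\ll L^2/(u^2v^2\log X)$. Now $u\ne u'$ or $v\ne v'$, and a pair
with equal entries contributes a factor at most $\sum_uu^{-2}\ll1$. Therefore
\[
\cE(\cB)\ll\frac{4^KL^2}{\log X}\,\Lambda(1+\Lambda),\qquad\text{where}\quad
\Lambda=\sum_{u\le2X}\frac{F(u)}{u^2}\sum_{0<|u'-u|\le u/W}F(u').
\]
Each dyadic range $U<u\le2U$ trivially contributes $O(1/W)$ to $\Lambda$. If
$U\ge W^2$, then Lemma~\ref{lem:shiu}, applied to $u'$ and then to $u$, improves
this to $O(1/(W\log U))$. So
\[
\Lambda\ll\frac{\log W+\log\log X}W\ll\frac{\log W}W ,
\]
and \eqref{eq:K} yields $\cE(\cB)\ll L^2W^{-\varepsilon}\log W$.
\end{proof}

\subsection{Almost sure lower bound}
Fix $\beta\in(2\log2-1,c)$, and let $\gamma$ be given by
Proposition~\ref{prop:short}. Fix $0<\delta\le\frac1{16}$ so small that
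$c(1-\delta)>\beta$ and $\gamma(1-\delta)\ge4\delta$.

There are infinitely many powers of two $X$ with $H(2X)\le3H(X)$, since
otherwise $H(2^r)\gg3^r$. For a large such $X$, put
\[
h=\lceil3H(X)\rceil,\quad T=\frac Xh,\quad k=\lfloor T^\delta\rfloor,\quad
L=kh,\quad W=\frac XL=\frac Tk,\quad y=X^{1/4}.
\]
We have $(\log X)^c\ll T\le X^{1-\alpha}$. By the choice of $\delta$,
Proposition~\ref{prop:short} applies to $(X,X+L]$, and both $W^\gamma$ and $y$
are at least $k^4$. Let $\cA$ consist of the $n\in\cB$ that are not $y$-smooth.
Then
\begin{equation}\label{eq:short}
\Delta(\cA)\ll\frac{L^2}{k^4}+L\Bigl(\frac Ly+1\Bigr)\ll\frac{h^2}{k^2},
\qquad|\cD|\ll\frac h{k^3}.
\end{equation}

For $1\le l\le k$, let $N_l=X+lh$, $H_l=H(N_l)$ and $I_l=(N_l-H_l,N_l]$. As $H$
is non-decreasing, $h/4\le H_l\le h$. So the $I_l$ are disjoint subintervals of
$(X,X+L]$. We claim that $\cA_l=\cA\cap I_l$ has at least $H_l/5$ elements. The
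number of $n\in I_l$ that are not square-free is at most
\[
\sum_{p\le\sqrt{2X}}\Bigl(\frac{H_l}{p^2}+1\Bigr)\le\Bigl(\frac12+o(1)\Bigr)H_l .
\]
A square-free $y$-smooth $n\in I_l$ has $\sum_{p\mid n,\,p\le y}\log p>\log X$.
So, by the estimates of Mertens and Chebyshev, the number of these is at most
\[
\frac1{\log X}\sum_{p\le y}\Bigl(\frac{H_l}p+1\Bigr)\log p
=\Bigl(\frac14+o(1)\Bigr)H_l .
\]
Since $|\cD|=o(H_l)$, the claim follows.

We may now take $M=h/20$ in Proposition~\ref{prop:large}, and \eqref{eq:short}
gives $\eta\ll1/k$. Write
\[
\sum_{n\in I_l}\xi(n)=\sqrt{|\cA_l|}\,(S_l+R_l)+\sum_{n\in I_l\cap\cD}\xi(n),
\]
where $R_l$ comes from the $y$-smooth elements of $I_l\cap\cB$ and so is
$\cF_y$-measurable. By orthonormality and Chebyshev's inequality, the
probability that the last sum exceeds $\sqrt h$ in modulus for some $l$ is at
most $|\cD|/h=o(1)$. Proposition~\ref{prop:large}(b) therefore shows that, with
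probability $1-o(1)$, some $l\le k$ satisfies
\[
\Bigl|\sum_{n\in I_l}f(n)\Bigr|\gg\sqrt{h\log k}
\gg\sqrt{H_l\log\frac{N_l}{H_l}} .
\]
The last step uses $N_l/H_l\le8T$. Letting $X\to\infty$ and applying
\eqref{eq:fatou} proves Theorem~\ref{thm:B}. \qed

\begin{thebibliography}{99}

\bibitem{BG} S. G. Bobkov and F. G\"otze, \emph{Quantified Cram\'er--Wold
continuity theorem for the Kantorovich transport distance}, arXiv:2412.10276.

\bibitem{BWX} R. de la Bret\`eche, V. Y. Wang and M. W. Xu, \emph{Random
multiplicative functions and making squares from polynomial values},
arXiv:2607.06398.

\bibitem{Br} B. M. Brown, \emph{Martingale central limit theorems}, Ann. Math.
Statist. \textbf{42} (1971), 59--66.

\bibitem{ChSo} S. Chatterjee and K. Soundararajan, \emph{Random multiplicative
functions in short intervals}, Int. Math. Res. Not. (2012), no.~3, 479--492.

\bibitem{ChSh} J. Chinis and B. Shala, \emph{Random Chowla's conjecture for
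Rademacher multiplicative functions}, Trans. Amer. Math. Soc. \textbf{378}
(2025), no.~11.

\bibitem{DPC} B. Durkan and A. Pearce-Crump, \emph{A sharp almost sure upper
bound for partial sums of random multiplicative functions}, arXiv:2607.29429.

\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale limit theory and its
application}, Academic Press, 1980.

\bibitem{Ha13} A. J. Harper, \emph{On the limit distributions of some sums of a
random multiplicative function}, J. Reine Angew. Math. \textbf{678} (2013),
95--124.

\bibitem{Ha23} A. J. Harper, \emph{Almost sure large fluctuations of random
multiplicative functions}, Int. Math. Res. Not. (2023), no.~3, 2095--2138.

\bibitem{HSX} A. J. Harper, K. Soundararajan and M. W. Xu, \emph{Distribution of
random multiplicative functions in short intervals, with proper normalization},
arXiv:2606.29040.

\bibitem{Ja} V. Jarn\'{\i}k, \emph{\"Uber die Gitterpunkte auf konvexen Kurven},
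Math. Z. \textbf{24} (1926), 500--518.

\bibitem{KSX} O. Klurman, I. D. Shkredov and M. W. Xu, \emph{On the random
Chowla conjecture}, Geom. Funct. Anal. \textbf{33} (2023), 749--777.

\bibitem{LTW} Y.-K. Lau, G. Tenenbaum and J. Wu, \emph{On mean values of random
multiplicative functions}, Proc. Amer. Math. Soc. \textbf{141} (2013), 409--420.

\bibitem{Na} T. Nagell, \emph{Introduction to number theory}, Wiley, 1951.

\bibitem{Py} I. Pylaiev, \emph{Random Chowla and Goldbach conjectures},
arXiv:2611.14579.

\bibitem{Sh} B. Shala, \emph{Large fluctuations of sums of a random
multiplicative function}, arXiv:2602.20086.

\bibitem{Shiu} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative
functions}, J. Reine Angew. Math. \textbf{313} (1980), 161--170.

\bibitem{SX} K. Soundararajan and M. W. Xu, \emph{Central limit theorems for
random multiplicative functions}, J. Anal. Math. \textbf{151} (2023), 343--374.

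\bibitem{St} C. L. Stewart, \emph{On the number of solutions of polynomial
congruences and Thue equations}, J. Amer. Math. Soc. \textbf{4} (1991),
793--835.

\bibitem{Ve} W. Verreault, \emph{Almost sure upper bound for sums of random
multiplicative functions and critical chaos}, arXiv:2608.21354.

\bibitem{WX} V. Y. Wang and M. W. Xu, \emph{Paucity phenomena for polynomial
products}, Bull. Lond. Math. Soc. \textbf{56} (2024), 2718--2726.

\bibitem{Wi} A. Wintner, \emph{Random factorizations and Riemann's hypothesis},
Duke Math. J. \textbf{11} (1944), 267--275.

\end{thebibliography}

\end{document}
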